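\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dn}{\,\mathrm{d}_n z}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[A series for increasing trees with label repetitions]{On a Hardy--Ramanujan Type Series for Increasing Trees with Label Repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number $B_n$ of weakly increasing binary trees of size $n$, for which an asymptotic equivalent is known. We prove that for all large $n$ this number is the integer nearest to the sum of an explicit convergent series, of which $O(n)$ terms suffice. The terms are indexed by the solutions of $e^\omega=2$, and each of them has a complete asymptotic expansion.

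The generating function of $B_n$ is purely formal. We replace it by three analytic functions on adjacent sectors, whose differences can be computed in the Fatou coordinate of $z+z^2$.

The method also gives the asymptotic number of trees with a prescribed number of distinct labels, and all exponentially small corrections for trees of higher arity.
\end{abstract}

\maketitle

\section{Introduction}

A rooted tree is \emph{increasing} if its labels grow along every branch. When no label is repeated, there are $(n-1)!$ increasing binary trees with $n-1$ nodes~\cite{BFS92}. Bodini, Genitrini, Gittenberger and Wagner~\cite{BGGW20} allowed a label to occur in several branches, which models a population in which several individuals may split at the same time. Their main theorem states that the number $B_n$ of these \emph{weakly increasing} binary trees of size $n$ satisfies
\begin{equation}\label{known}
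B_n\sim \eta\, n^{-\ln 2}(\ln 2)^{-n}(n-1)!
\end{equation}
for a constant $\eta$. They also treat higher arities. In their conclusion they announce the correction factor $1+\ln 2/(2n)+O(n^{-2})$, and note that their method can reach further powers of $1/n$. They leave limit laws aside, as these need uniform estimates.

First order asymptotics for general sets of arities were later obtained by Bodini, Genitrini, Naima and Singh~\cite{BGNS20}, and related models of Schr\"oder trees are analyzed in~\cite{BGMN22}. Closest in method is earlier work of Prellberg~\cite{Pr02} on formal solutions of equations $X(z)=a(z)X(f(z))+b(z)$ with $f$ tangent to the identity. He used analytic iteration theory to find the leading asymptotic term, and expressed constants such as Lengyel's~\cite{Le84} by contour integrals. Our formula for $\eta$ is of his type. Fatou coordinates have also been applied recently to another tree problem~\cite{BGN26}.

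Any fixed number of corrections to~\eqref{known} leaves an error of factorial size. In this paper we bring the \emph{absolute} error down to $O(1/n)$, so that the formula determines $B_n$ exactly for large $n$. Hardy and Ramanujan~\cite{HR18} did this for integer partitions. A closer model is the classical series
\begin{equation}\label{fubini}
\frac{(n-1)!}{2}\sum_{k\in\Z}(\ln 2+2\pi i k)^{-n}
\end{equation}
for the number of ordered partitions of a set with $n-1\ge1$ elements~\cite{Gr62}. That series comes from the poles of a meromorphic generating function. No such function is available for $B_n$, but the same numbers $\ln 2+2\pi ik$ index our series. To our knowledge neither this series nor any exponentially small correction to~\eqref{known} has been obtained before.

\subsubsection*{Outline of the paper}
Section~\ref{basics} recalls the model, introduces the functions occurring in the series and states the main result. The proof occupies Section~\ref{binary}. In Section~\ref{labels} we count the trees by their number of distinct labels, and Section~\ref{arity} deals with higher arities.

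\section{Basic concepts and statement of the main result}\label{basics}

\begin{definition}[\cite{BGGW20}]
Consider a rooted tree in which every node has an optional left child and an optional right child. It is a \emph{weakly increasing binary tree} if its nodes are labeled so that the labels increase strictly along each branch and the set of labels is $\{1,\dots,m\}$ for some $m$. Its \emph{size} is the number of unoccupied child positions, that is, the number of nodes plus one.
\end{definition}

Let $B_{m,n}$ count the trees of size $n$ with $m$ distinct labels, and put $B_n(u)=\sum_m B_{m,n}u^m$ and $B_n=B_n(1)$. With the convention $B_1(u)=1$ for the empty tree, removing the nodes with the largest label gives
\begin{equation}\label{rec}
B_n(u)=u\sum_{q=1}^{n-1}\binom{q}{n-q}B_q(u)\qquad(n\ge2).
\end{equation}
In particular $B_{n-1,n}=(n-1)!$. The binomial coefficient equals $[z^n]f(z)^q$, where
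\[
f(z)=z+z^2 .
\]
We write $f^{\circ j}$ for the $j$th iterate of $f$. From the theory of iteration we need one classical result. In the following form it is \cite[Theorem~2]{DS14}, after a change of variable.

\begin{proposition}[Repelling Fatou coordinate]\label{fatou}
Let $\tilde f(w)=w+\alpha w^2+\cdots$ be a convergent real power series with $\alpha>0$. The equation $\Phi\circ\tilde f=\Phi+1$ has a unique formal solution of the form
$-1/(\alpha w)+\lambda\log w+\sum_{j\ge1}\varphi_jw^j$.
It also has a holomorphic solution $\Phi$, real for small $w>0$, with the following property. For every small $\delta>0$ there are $r,R>0$ such that $\Phi$ is univalent on $\{0<|w|<r,\ |\arg w|<\pi-\delta\}$, has the formal solution as its uniform asymptotic expansion there, and takes there every value $s$ with $|s|>R$ and $|\arg(-s)|<\pi-2\delta$.
\end{proposition}

For our map $f$, comparing coefficients yields
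\begin{equation}\label{Phi}
\Phi(z)\sim-\frac1z+\log z+\sum_{j\ge1}\varphi_jz^j
=-\frac1z+\log z-\frac z2+\frac{z^2}3-\frac{13z^3}{36}+\cdots .
\end{equation}
Define polynomials $a_j$ by $\sum_{j\ge0}a_j(\omega)z^j=\exp\bigl(\omega\sum_{j\ge1}\varphi_jz^j\bigr)$. Thus $a_0=1$, $a_1=-\omega/2$ and $a_2=\omega/3+\omega^2/8$.

Both $\Phi$ and its inverse $\Psi$ can be continued. The rule $\Psi(s)=f^{\circ j}(\Psi(s-j))$ makes $\Psi$ an entire function, real on the real axis, with
\begin{equation}\label{Psi}
\Psi(s+1)=f(\Psi(s)),\qquad \Psi(s)\sim-1/s\quad(s\to\infty,\ |\arg(-s)|\le\pi-\delta).
\end{equation}
Concretely, $\Psi(s)=\lim_{j\to\infty}f^{\circ j}\bigl(1/(j-\ln j-s)\bigr)$.

The inverse branch $g(z)=\sqrt{z+1/4}-1/2$ of $f$ maps $U=\C\setminus(-\infty,0]$ into itself and does not increase $|\arg z|$. Its iterates tend to $0$ on the positive axis, hence on $U$ by Vitali's theorem. So $\Phi(z)=\Phi(g^{\circ j}(z))+j$ extends $\Phi$ to $U$, and $\Psi(\Phi(z))=z$. Since $\Psi$ is real on the real axis, $\Im\Phi$ has no zero in the upper half-plane, and by~\eqref{Phi} it is positive there. Moreover $\Phi$ continues analytically from the upper half-plane to a neighborhood of $-1$, with $\Phi(-1)=\Phi(e^{2\pi i/3})+1$.

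We now set
\[
\gamma=\{e^{i\theta}:2\pi/3\le\theta\le\pi\},\qquad Y=\max_{z\in\gamma}\Im\Phi(z)>0,
\]
and fix a point $z_*\in\gamma$ where the maximum is attained. As the two ends of $\gamma$ give the same value, we may take $z_*\ne-1$. For $\Re\omega>0$ and $\zeta\in U$ let
\begin{equation}\label{cI}
c(\omega)=\frac1{2\pi i}\int_{\HH}\Psi(t)e^{-\omega t}\,\dd t,\qquad
I_n(\omega,\zeta)=\int_0^{\zeta}e^{\omega\Phi(z)}\frac{\dd z}{z^{n+1}} .
\end{equation}
The contour $\HH$ comes from $+\infty$ along $\Im t=-Y$, goes up a vertical segment and returns to $+\infty$ along $\Im t=Y$. Lemma~\ref{Sigma} below shows that this integral converges. The path in $I_n$ leaves $0$ along the positive axis and stays in $U$.

\begin{theorem}\label{main}
Let $L=\ln2$ and $\omega_k=L+2\pi ik$. Put $z_0=1$, and $z_k=z_*$, $z_{-k}=\overline{z_*}$ for $k\ge1$.
\begin{enumerate}[\rm(i)]
\item We have
\begin{equation}\label{series}
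B_n=\frac12\sum_{k\in\Z}c(\omega_k)\,I_n(\omega_k,z_k)+O\Bigl(\frac1n\Bigr),
\end{equation}
where the series converges absolutely. There is a constant $\kappa$ such that~\eqref{series} also holds with the sum restricted to $|k|\le\kappa n$. Hence, for all large $n$, the number $B_n$ is the integer nearest to this finite sum.
\item For fixed $k$ and $N$,
\[
I_n(\omega_k,z_k)=\sum_{j<N}a_j(\omega_k)\,\omega_k^{\,\omega_k+j-n}\,\Gamma(n-\omega_k-j)
+O\bigl((n-1)!\,n^{-L-N}|\omega_k|^{-n}\bigr).
\]
For fixed $M\ge0$, the terms of~\eqref{series} with $|k|\le M$ give $B_n$ with an error $O\bigl((n-1)!\,n^{-L}|\omega_{M+1}|^{-n}\bigr)$.
\item We have $c(L)>0$, and $c(\omega_k)\neq0$ for infinitely many $k$.
\end{enumerate}
\end{theorem}

The term $k=0$ alone has relative error $O((L/|\omega_1|)^n)=O(9^{-n})$. Applying Stirling's series to it, we recover~\eqref{known} together with its corrections of all orders.

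\begin{corollary}\label{expansion}
The constant in~\eqref{known} is $\eta=\frac12L^Lc(L)$, and
\[
B_n=\eta\,\frac{(n-1)!}{n^{L}L^{n}}\exp\Bigl(\frac L{2n}+\frac{L-3L^2}{12n^2}+\frac{L^4+12L^3-30L^2}{72n^3}+\cdots\Bigr),
\]
where the exponent is a complete asymptotic series in $1/n$ with coefficients in $\mathbb{Q}[L]$.
\end{corollary}

\begin{rem}
Solving for $\eta$ with the three displayed terms and $n=11,12,13$ gives $0.647811$, $0.647810$ and $0.647809$. This suggests $\eta\approx0.64781$, slightly less than the value $0.647852$ printed in~\cite{BGGW20}. This is only a numerical observation, and it is not used below.
\end{rem}

\section{Enumeration of weakly increasing binary trees}\label{binary}

\subsection{Methodology of the approach}

The functional equation behind~\eqref{rec} has an analytic solution $F$ to the left of the origin. To the right of the origin we construct two further functions by Lindel\"of integrals (\emph{cf.}~\cite{FGS10}). The jumps between the three functions are combinations of the exponentials $e^{\omega_k\Phi}$. Cauchy's formula then recovers the coefficients of the divergent series from these jumps. This is the classical Cauchy--Heine technique~\cite{Ba00}, and the appearance of all the $\omega_k$ is what \'Ecalle's theory of resurgence~\cite{Ec81} leads one to expect.

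This local argument leaves a Cauchy integral over a small circle, and hence an exponentially large error. Removing it needs a global property of $f$: the orbits of all points of the arc $\gamma$ are bounded. We use this to move the circle to $|z|=1$ without losing the convergence of the series.

\subsection{The generating function of the counting sequence}

We keep the variable $u$, since this costs nothing. In this section $\omega$ ranges over a compact subset of the half-strip
\[
\Omega=\{\omega:\Re\omega>0,\ |\Im\omega|<\pi\},
\]
and all estimates are uniform on that subset. We put $\omega_k=\omega+2\pi ik$ and define $u$ by $e^\omega=1+1/u$. Theorem~\ref{main} concerns $\omega=L$, that is, $u=1$. The letter $C$ denotes constants that do not depend on $n$ or $k$.

Set $F_n=(1+u)B_n(u)$. By~\eqref{rec}, the formal series $\tilde F(z)=\sum_{n\ge1}F_nz^n$ satisfies
\begin{equation}\label{funeq}
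\tilde F(z)=z+e^{-\omega}\tilde F(f(z)).
\end{equation}
Let $K$ be the set of points whose orbit under $f$ is bounded. It is a compact subset of $\{|z|\le2\}$ with $f^{-1}(K)=K$. The origin is not an interior point of $K$, because positive numbers have unbounded orbits. The series
\[
F(z)=\sum_{j\ge0}e^{-\omega j}f^{\circ j}(z)
\]
converges uniformly on $K$. Its sum is continuous on $K$, holomorphic in the interior, and solves~\eqref{funeq}.

\begin{lemma}\label{asympF}
The series $\tilde F$ is the asymptotic expansion of $F(x)$ as $x\to0^-$.
\end{lemma}

\begin{proof}
Let $P$ be the truncation of $\tilde F$ at degree $N$. By~\eqref{funeq}, the polynomial $Q(z)=z+e^{-\omega}P(f(z))-P(z)$ is divisible by $z^{N+1}$. Telescoping gives $F-P=\sum_je^{-\omega j}Q\circ f^{\circ j}$ on $K$. For $-1<x<0$ we have $x\le f^{\circ j}(x)<0$, so this sum is $O(|x|^{N+1})$.
\end{proof}

\subsection{Analysis of the functional equation -- geometry}

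Let
\[
\Delta=\{z:|z+1/2|\le1/2\}=\{0\}\cup\{z:\Re(1/z)\le-1\}.
\]

\begin{lemma}\label{disc}
We have $f(\Delta)\subset\Delta$, $|f'|\le1$ on $\Delta$, and $f(\gamma\cup\overline\gamma)\subset\Delta$. The set $K$ contains $\Delta$, $\gamma$, $\overline\gamma$ and the half-disc $\{|z|\le1/2,\ \Re z\le0\}$. On $\gamma\cup\overline\gamma$ we have $|(f^{\circ j})'|\le3$ for all $j$.
\end{lemma}

\begin{proof}
The first two claims follow from $f(z)+1/4=(z+1/2)^2$. For $|z|\le1$ and $z\ne0,-1$ we have
\[
\Re\frac1{f(z)}=\Re\frac1z-\Re\frac1{1+z}\le\Re\frac1z-\frac12 .
\]
On $\gamma\cup\overline\gamma$ we have $\Re(1/z)\le-1/2$, so this arc is mapped into $\Delta$. On the half-disc $|f|\le3/4$, so the inequality can be applied twice and $f^{\circ2}$ maps the half-disc into $\Delta$. The last claim is the chain rule.
\end{proof}

The set $\Sigma=\Psi^{-1}(K)$ is closed and invariant under conjugation and integer translations. It contains
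\[
\Lambda=\bigcup_{j\in\Z}(\Phi(\gamma)+j),
\]
which is a curve because the ends of $\Phi(\gamma)$ differ by $1$. This curve lies in the strip $0<\Im s\le Y$ and touches the upper edge at the points $s_*+j$, where $s_*=\Phi(z_*)$.

\begin{lemma}\label{Sigma}
\begin{enumerate}[\rm(a)]
\item If a closed curve in $\Sigma$ has nonzero winding number about a point $s$, then $s$ is an interior point of $\Sigma$. The function $\Psi$ has no zero in the interior of $\Sigma$.
\item The set $\Sigma$ contains both half-planes $|\Im s|\ge Y$. The function $\Psi$ is bounded on them, and on $\Re s\le0$.
\item The function $c$ is holomorphic for $\Re\omega>0$ and satisfies $c(\overline\omega)=\overline{c(\omega)}$. For $k\neq0$,
\begin{equation}\label{cbound}
|c(\omega_k)|\le C\,e^{Y|\Im\omega_k|}/|k| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The entire functions $f^{\circ j}\circ\Psi$ are bounded by $2$ on the curve. By the maximum principle, the same holds on every bounded component of its complement. For the second claim, note that $\Psi$ is an open map and that $0$ is not interior to $K$.

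(b) Every $s$ has an integer translate $s'$ with $|\Re s'-\Im s'|\le1$. If $\Im s$ is large, then $\Re(1/\Psi(s'))\le-1$ by~\eqref{Psi}, so $\Psi(s')\in\Delta$. Thus $\Sigma$ contains a half-plane $\Im s\ge Y_1$.

Choose $\varepsilon>0$ so small that $\zeta=\varepsilon e^{3\pi i/4}$ lies in $\Delta$ and $\Im\Phi(\zeta)\ge Y_1$. The image $\ell$ of the segment $[-1,\zeta]$ under $\Phi$ lies in $\Sigma$ and joins $\Lambda$ to that half-plane. Now let $Y<\Im s<Y_1$. For a large integer $N$, form a closed curve from $\ell-N$, $\ell+N$, the part of $\Lambda$ between them, and the horizontal segment joining their other ends. These four pieces lie to the left of, to the right of, below and above $s$. So the curve winds around $s$, and $s\in\Sigma$ by (a). Closedness and symmetry give the first claim. Boundedness on $\Re s\le0$ follows from~\eqref{Psi}.

(c) By (b), the integral defining $c$ converges locally uniformly, and the symmetry is clear. By Cauchy's theorem we may put the vertical segment of $\HH$ anywhere, and we may move either half-line away from the real axis. Take the segment $[\overline{s_*},s_*]$. Since $\Lambda$ passes through all the points $s_*+j$, we may replace the two half-lines by the corresponding halves of $\Lambda$ and $\overline\Lambda$. The new contour lies in $|\Im t|\le Y$, and integration by parts gives
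\[
c(\omega_k)=\frac1{2\pi i\omega_k}\int e^{-\omega_kt}\,\Psi'(t)\,\dd t .
\]
For $j\ge0$, the integral of $|\Psi'(t)\,\dd t|$ over $\Phi(\gamma)+j$ is the length of the curve $f^{\circ j}(\gamma)$. These lengths are bounded by Lemma~\ref{disc}, and~\eqref{cbound} follows.
\end{proof}

\subsection{Analysis of the functional equation -- asymptotics}

We start with the two auxiliary functions.

\begin{lemma}\label{G}
There are entire functions $G_+$ and $G_-$ such that $G_\pm$ is bounded on the quadrant $\{\Re s\le0,\ \pm\Im s\ge0\}$ and
\begin{align}
G_+(s)-G_-(s)&=2\pi i\,c(\omega)e^{\omega s}&&(s\in\C),\label{jump0}\\
F(\Psi(s))-G_\pm(s)&=\pm2\pi i\sum_{\pm k\ge1}c(\omega_k)e^{\omega_ks}&&(\pm\Im s>Y).\label{jump1}
\end{align}
\end{lemma}

\begin{proof}
Let $\HH(p,q)$ come from $+\infty$ along $\Im t=-p$, go up along $\Re t=-1/2$ and leave along $\Im t=q$. For $p,q>Y+|\Im s|$ put
\[
G_\pm(s)=\mp\int_{\HH(p,q)}\Psi(s+t)\,\frac{e^{-\omega t}}{e^{\pm2\pi it}-1}\,\dd t .
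\]
By Lemma~\ref{Sigma}(b) the integrals converge and do not depend on $p$ and $q$. They therefore define entire functions. The identity $(e^x-1)^{-1}+(e^{-x}-1)^{-1}=-1$ gives~\eqref{jump0}. It suffices to prove the other claims for $G_+$, since conjugating $s$, $\omega$ and the integral exchanges $G_+$ and $G_-$.

Let $\Re s\le0\le\Im s$. We may take $q=Y$ and let $p\to\infty$. The lower half-line contributes $O(e^{-\pi p})$ and disappears. On the remaining contour $\Psi(s+t)$ is bounded independently of $s$. The other factor is $O(e^{-\Re\omega\,\Re t})$ on the horizontal part and $O(e^{-\pi|\Im t|})$ on the vertical part. Hence $G_+$ is bounded on the quadrant.

Now let $\Im s>Y$, and lower the upper half-line to $q=Y-\Im s<0$. The function $\Psi(s+t)$ is bounded in the region swept out. The poles $t=0,1,2,\dots$ contribute $\sum_je^{-\omega j}\Psi(s+j)=F(\Psi(s))$. On the new contour $\Im t\le q<0$, so the expansion
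\[
\frac{e^{-\omega t}}{e^{2\pi it}-1}=\sum_{k\ge1}e^{-\omega_kt}
\]
can be integrated term by term. The $k$th integral is $2\pi i\,c(\omega_k)e^{\omega_ks}$, which proves~\eqref{jump1}.
\end{proof}

By~\eqref{Phi} we can fix $r\in(0,1/2]$ such that $\Re\Phi\le0$ on $\{0<|z|\le r,\ \Re z\ge0\}$ and $\Im\Phi(iy)\ge Y+1/(2y)$ for $0<y\le r$. As $|\Im\omega_k|\ge\pi|k|$, the bound~\eqref{cbound} gives
\begin{equation}\label{decay}
\bigl|c(\omega_k)e^{\omega_k\Phi(\pm iy)}\bigr|\le Ce^{-|k|/y}\qquad(\pm k\ge1,\ 0<y\le r).
\end{equation}
On the disc $|z|\le r$ define $W=G_+\circ\Phi$ in the first quadrant, $W=F$ in the left half, and $W=G_-\circ\Phi$ in the fourth quadrant. Put $r_0=r$ and $r_{\pm k}=\pm ir$ for $k\ge1$. We abbreviate $z^{-n-1}\dd z$ to $\mathrm{d}_nz$.

\begin{proposition}\label{heine}
For all $n\ge1$,
\begin{equation}\label{exact}
F_n=\sum_{k\in\Z}c(\omega_k)I_n(\omega_k,r_k)+\frac1{2\pi i}\oint_{|z|=r}W(z)\dn .
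\end{equation}
The last integral is $O(r^{-n})$, and for $N\ge1$
\begin{equation}\label{tail}
\sum_{|k|\ge N}|c(\omega_k)I_n(\omega_k,r_k)|\le C\,(n-1)!\,N^{-n}.
\end{equation}
\end{proposition}

\begin{proof}
Each of the three pieces of $W$ is holomorphic and bounded in its sector, and continuous up to the boundary away from $0$. Let $-r/2<x<0$. We integrate $W(z)/(z-x)$ around each sector and add the results. By~\eqref{jump0} and~\eqref{jump1},
\[
F(x)=\frac1{2\pi i}\oint_{|z|=r}\frac{W(z)\,\dd z}{z-x}
+\int_0^r\frac{c(\omega)e^{\omega\Phi(z)}}{z-x}\,\dd z
+\sum_{\pm}\int_0^{\pm ir}\sum_{\pm k\ge1}\frac{c(\omega_k)e^{\omega_k\Phi(z)}}{z-x}\,\dd z ,
\]
where the last three integrals are taken along radii. On these radii $|z-x|\ge|z|$, and the numerators are exponentially small at $0$ by~\eqref{Phi} and~\eqref{decay}. Inserting
\[
\frac1{z-x}=\sum_{n=0}^{N}\frac{x^n}{z^{n+1}}+\frac{x^{N+1}}{z^{N+1}(z-x)}
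\]
therefore gives an asymptotic expansion of $F(x)$ as $x\to0^-$. By Lemma~\ref{asympF}, its coefficients are the $F_n$.

For $\pm k\ge1$ we have $0<\pm\arg\omega_k<\pi/2$, so $e^{\omega_k\Phi(z)}$ is exponentially small as $z\to0$ in the closed quadrant $0\le\pm\arg z\le\pi/2$. The integral along the imaginary radius is thus equal to $I_n(\omega_k,r_k)$, and~\eqref{exact} follows. Finally, by~\eqref{decay} the sum in~\eqref{tail} is at most
\[
C\int_0^\infty e^{-N/y}y^{-n-1}\dd y=C(n-1)!\,N^{-n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{laplace}
Fix $\zeta\in U$ and $N\ge0$. Uniformly for $\xi$ in a compact subset of $\Re\xi>0$,
\[
I_n(\xi,\zeta)=\sum_{j<N}a_j(\xi)\,\xi^{\,\xi+j-n}\,\Gamma(n-\xi-j)+O\bigl((n-1)!\,n^{-\Re\xi-N}|\xi|^{-n}\bigr).
\]
\end{lemma}

\begin{proof}
Changing the endpoint changes $I_n$ by $O(C^n)$. Near $0$ we may rotate the path to the ray $\arg z=\arg\xi$. So it suffices to integrate over $z=\xi/t$ with $t\ge t_0$. There~\eqref{Phi} gives
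\[
e^{\xi\Phi(z)}=e^{-t}(\xi/t)^{\xi}\Bigl(\sum_{j<N}a_j(\xi)(\xi/t)^j+O(t^{-N})\Bigr).
\]
Multiply by $(t/\xi)^n\,\dd t/t$ and integrate. Completing the Gamma integrals costs another $O(C^n)$, and the remainder is $O(|\xi|^{-n}\Gamma(n-\Re\xi-N))$.
\end{proof}

\begin{corollary}\label{uniform}
Fix $M\ge0$ and endpoints $\zeta_k\in U$, and let $\varrho=\min(|\omega_{M+1}|,|\omega_{-M-1}|)$. Then
\begin{equation}\label{hier}
F_n=\sum_{|k|\le M}c(\omega_k)I_n(\omega_k,\zeta_k)+O\bigl((n-1)!\,n^{-\Re\omega}\varrho^{-n}\bigr).
\end{equation}
In particular,
\begin{equation}\label{lead}
F_n=(n-1)!\,n^{-\omega}\omega^{\omega-n}\bigl(c(\omega)+O(1/n)\bigr).
\end{equation}
For real $\omega>0$ we have $c(\omega)>0$.
\end{corollary}

\begin{proof}
In~\eqref{exact}, use~\eqref{tail} with a fixed $N>\varrho+1$, and Lemma~\ref{laplace} for the terms with $M<|k|<N$. This gives~\eqref{hier}. The case $M=0$ gives~\eqref{lead}, because $|\omega_{\pm1}|>|\omega|$ on $\Omega$.

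Let $\omega>0$, so that $u>0$ and $F_n\ge(n-1)!\,u^{n-1}$. By Proposition~\ref{heine} the $c(\omega_k)$ cannot all vanish. Let $k\ge0$ be minimal with $c(\omega_k)\ne0$. If $k\ge1$, then~\eqref{hier} and Lemma~\ref{laplace} give
\[
F_n=A\,(n-1)!\,n^{-\omega}|\omega_k|^{-n}\bigl(\cos(n\arg\omega_k+2\pi k\ln n+\vartheta)+o(1)\bigr)
\]
with $A>0$ and $\vartheta$ real. The increments of the phase tend to $\arg\omega_k\in(0,\pi/2)$, so $F_n$ would be negative infinitely often. Hence $k=0$, and $c(\omega)>0$ by~\eqref{lead}.
\end{proof}

\subsection{Analysis of the functional equation -- passing to the unit circle}

From now on $\omega=L$, so that $F_n=2B_n$.

\begin{proof}[Proof of Theorem~\ref{main}]
Part (ii) and the inequality $c(L)>0$ are contained in Lemma~\ref{laplace} and Corollary~\ref{uniform}. We prove (i) in three steps.

\emph{Step 1: moving the circle.}
Let $\beta$ be the path that runs from $ir$ along $|z|=r$ to $re^{3\pi i/4}$, then straight to $-1$, and then along $\gamma$ to $z_*$. By Lemma~\ref{disc} it lies in $K\setminus\{0\}$. It stays in the upper half-plane except at $-1$. On the unit circle define $W_1=G_+\circ\Phi$ from $1$ to $z_*$, $W_1=F$ from $z_*$ through $-1$ to $\overline{z_*}$, and $W_1=G_-\circ\Phi$ from $\overline{z_*}$ to $1$.

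We deform each of the three arcs of $|z|=r$ into the corresponding arc of $|z|=1$, joined to it by two of the paths $[r,1]$, $\beta$, $\overline\beta$. For $G_\pm\circ\Phi$ this is Cauchy's theorem in a half-plane. For $F$, both the old and the new path lie in $K$ and avoid $[0,\infty)$. They therefore give the same integral for every polynomial in place of $F$, and $F$ is a uniform limit of polynomials on $K$. We obtain
\begin{equation}\label{push}
\begin{split}
\oint_{|z|=r}W\dn={}&\oint_{|z|=1}W_1\dn+2\pi i\,c(L)\int_r^1e^{L\Phi}\dn\\
&+\int_\beta(F-G_+\circ\Phi)\dn-\int_{\overline\beta}(F-G_-\circ\Phi)\dn .
\end{split}
\end{equation}
The function $W_1$ does not depend on $n$, and it is continuously differentiable on each of its three closed arcs. For the middle arc this follows from the last claim of Lemma~\ref{disc}. One integration by parts shows that the integral over $|z|=1$ is $O(1/n)$.

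\emph{Step 2: expanding the integral over $\beta$.}
Substitute $z=\Psi(s)$, which turns $\beta$ into $\Phi(\beta)$. Let $S$ be the straight segment from $\Phi(ir)$ to $s_*$. Except for its endpoint $s_*$ it lies in $\Im s>Y$. By Lemma~\ref{Sigma}, the paths $\Phi(\beta)$ and $S$ form a closed curve in $\Sigma$ that neither meets nor winds around any zero of $\Psi$. Hence for every entire function $E$,
\begin{equation}\label{swap}
\int_{\Phi(\beta)}E(s)\frac{\Psi'(s)}{\Psi(s)^{n+1}}\,\dd s=\int_SE(s)\frac{\Psi'(s)}{\Psi(s)^{n+1}}\,\dd s .
\end{equation}
By uniform convergence on $\Sigma$, the same holds for $E=F\circ\Psi$.

Parametrize $S$ by $s=s_*+\tau(\Phi(ir)-s_*)$ with $0\le\tau\le1$, and put $\delta=\Im\Phi(ir)-Y>0$. The function $\Psi'/\Psi$ is bounded on $S$, and $|\Psi(s_*)|=|z_*|=1$. So there is a constant $A$ with $|\Psi(s)|^{-1}\le e^{A\tau}$. Together with~\eqref{cbound} this gives, for $k\ge1$,
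\begin{equation}\label{k2}
\int_S\Bigl|c(\omega_k)e^{\omega_ks}\frac{\Psi'(s)}{\Psi(s)^{n+1}}\,\dd s\Bigr|
\le\frac Ck\int_0^1e^{(An-2\pi\delta k)\tau}\,\dd\tau .
\end{equation}
Let $\kappa=\max(1,A/(\pi\delta))$. For $k\ge\kappa n$ the right-hand side is at most $C/(\pi\delta k^2)$. We may therefore integrate~\eqref{jump1} term by term along $S$. Applying~\eqref{swap} once more to each term, we find
\[
\frac1{2\pi i}\int_\beta(F-G_+\circ\Phi)\dn=\sum_{k\ge1}c(\omega_k)\bigl(I_n(\omega_k,z_*)-I_n(\omega_k,ir)\bigr).
\]
By conjugation, the last term of~\eqref{push} gives the corresponding sum over $k\le-1$.

\emph{Step 3: collecting the terms.}
Inserting~\eqref{push} into~\eqref{exact} now yields the identity
\[
2B_n=\sum_{k\in\Z}c(\omega_k)I_n(\omega_k,z_k)+\frac1{2\pi i}\oint_{|z|=1}W_1\dn ,
\]
and~\eqref{series} follows from Step~1. By~\eqref{tail} and~\eqref{k2}, the absolute values of the terms with $|k|>\kappa n$ have sum at most
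\[
C\,(n-1)!\,n^{-n}+C\sum_{k>\kappa n}k^{-2}=O(1/n).
\]
This proves (i).

It remains to show that infinitely many $c(\omega_k)$ are nonzero. Otherwise~\eqref{jump1} provides an entire function $E$ with $F\circ\Psi=E$ on $\Im s>Y$. Then $F=E\circ\Phi$ near $\varepsilon e^{3\pi i/4}$ for small $\varepsilon$, and hence in the open upper half of $\Delta$. By continuity, $F$ agrees on an interval $(-1,-1+\varepsilon)$ with a function holomorphic at $-1$. Now $F(f(x))=2F(x)-2x$, $f(-1)=0$ and $f'(-1)=-1$. So $F$ agrees to the left of $0$ with a function holomorphic at $0$. By Lemma~\ref{asympF} the series $\tilde F$ then converges, which contradicts $B_n\ge(n-1)!$.
\end{proof}

\section{The number of distinct labels}\label{labels}

Since~\eqref{lead} is uniform in $u$, we can also estimate $B_{m,n}$. For $u>0$ put
\[
\omega=\ln(1+1/u),\qquad \mu=\frac1{(1+u)\omega},\qquad\sigma^2=u\frac{\dd\mu}{\dd u}=\mu^2(1-u\omega)>0 .
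\]
As $u$ runs through $(0,\infty)$, the quantity $\mu$ increases from $0$ to $1$.

\begin{theorem}\label{local}
Let $m/n$ stay in a compact subset of $(0,1)$, and define $u$ by $\mu=m/n$. Then, uniformly,
\[
B_{m,n}\sim\frac{c(\omega)\,\omega^{\omega}}{(1+u)\,\sigma\sqrt{2\pi n}}\cdot\frac{(n-1)!}{n^{\omega}\,\omega^{n}\,u^{m}} .
\]
The number of distinct labels in a uniform random tree of size $n$ satisfies a Gaussian local limit law, with mean $\frac n{2L}+\frac12\ln n+O(1)$ and variance $\frac{1-L}{4L^2}\,n-\frac14\ln n+O(1)$.
\end{theorem}

\begin{proof}
Let $X$ take the value $m$ with probability $B_{m,n}u^m/B_n(u)$. Formula~\eqref{lead} holds in a complex neighborhood of any compact interval of values $u>0$, and $c(\omega)\neq0$ if the neighborhood is small. By Cauchy's estimates we may differentiate the logarithm of~\eqref{lead}, which gives
\[
\mathbb{E}X=n\mu+\frac{\ln n}{1+u}+O(1),\qquad \mathbb{V}X=n\sigma^2-\frac{u\ln n}{(1+u)^2}+O(1).
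\]

Br\"and\'en and Saud Maia Leite~\cite[Theorem~3.7]{BS24} proved the following. If $R=(R_{ij})_{i,j\ge0}$ is lower triangular with unit diagonal and has no negative minor, then the polynomials defined by $P_0=1$ and $P_i(u)=u\sum_{j<i}R_{ij}P_j(u)$ have all their zeros in $[-1,0]$. Take $R_{ij}=\binom{j+1}{i-j}$, so that $P_{n-1}(u)=B_n(u)$ by~\eqref{rec}. Column $j$ of $R$ has generating function $z^j(1+z)^{j+1}$. Therefore $R=D\cdot(1\oplus R)$, where $D$ has ones on the diagonal and the subdiagonal and zeros elsewhere. By the Cauchy--Binet formula and induction on the order of the leading principal submatrices, all minors of $R$ are nonnegative.

It follows that $X$ is a sum of independent Bernoulli variables. For such sums one has (see~\cite{Pi97})
\[
\sup_m\Bigl|\sqrt{2\pi\mathbb{V}X}\;\mathbb{P}(X=m)-\exp\Bigl(-\frac{(m-\mathbb{E}X)^2}{2\mathbb{V}X}\Bigr)\Bigr|\le\frac{C}{\sqrt{\mathbb{V}X}}
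\]
with an absolute constant $C$. The choice $u=1$ gives the second statement. If $\mu=m/n$, then $m-\mathbb{E}X=O(\ln n)$, so $\mathbb{P}(X=m)\sim1/(\sigma\sqrt{2\pi n})$. Multiplying by $B_n(u)u^{-m}$ and using~\eqref{lead} gives the first statement.
\end{proof}

\section{Higher arity weakly increasing trees}\label{arity}

Let $p\ge1$ and $f(z)=z\,h(z^p)$, where $h(w)=1+h_1w+h_2w^2+\cdots$ is a polynomial with nonnegative coefficients and $h_1>0$. We now allow nodes of arity $1+pj$, with weight $h_j$. The generating function $T(z)=\sum_nT_nz^n$ of the nonempty trees is determined by
\[
2T(z)=f(z)-z+T(f(z)),
\]
and $T_n=0$ unless $n\equiv1\pmod p$. This covers the $d$-ary trees of~\cite{BGGW20}, where $f(z)=z+z^d$, and the families of~\cite{BGNS20} with finitely many arities, the smallest being two.

In the variable $w=z^p$ the map $f$ becomes $w\,h(w)^p=w+\alpha w^2+\cdots$, where $\alpha=ph_1$. Proposition~\ref{fatou} gives a solution of $\Phi\circ f=\Phi+1$ for small $z$ with $|\arg z|<(\pi-\delta)/p$, and
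\[
\Phi(z)\sim-\frac1{\alpha z^p}+\nu\log z+\sum_{j\ge1}\varphi_jz^{pj},\qquad\nu=\frac{p+1}2-\frac{h_2}{h_1^2}.
\]
Its inverse extends to an entire function $\Psi$ with $\Psi(s)\sim(-\alpha s)^{-1/p}$ in the sectors of~\eqref{Psi}. Define $a_j$ from the $\varphi_j$ as before, and $c$ and $I_n$ by~\eqref{cI}, now with any sufficiently large $Y$. Let $\omega_k=L+2\pi ik$.

\begin{theorem}\label{general}
Let $r>0$ be small, $r_0=r$ and $r_{\pm k}=re^{\pm i\pi/(2p)}$ for $k\ge1$. For $n\equiv1\pmod p$,
\[
T_n=\frac p2\sum_{k\in\Z}c(\omega_k)I_n(\omega_k,r_k)+O(r^{-n}),
\]
where the series converges absolutely and $c(L)>0$. For fixed $k$, with $x_k=(n-\nu\omega_k)/p$, we have the asymptotic expansion
\[
p\,I_n(\omega_k,r_k)\sim\sum_{j\ge0}a_j(\omega_k)\Bigl(\frac{\alpha}{\omega_k}\Bigr)^{x_k-j}\Gamma(x_k-j).
\]
For fixed $M\geq 0$, the terms with $|k|\le M$ give $T_n$ with an error $O\bigl(\Gamma(x_0)(\alpha/|\omega_{M+1}|)^{n/p}\bigr)$.
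\end{theorem}

\begin{proof}
The series $\tilde F=2(z+T(z))$ solves~\eqref{funeq} with $\omega=L$. Define the compact set $K$ and the function $F$ as before. We go through the facts on which Proposition~\ref{heine} rests.

In the coordinate $v=-1/(\alpha z^p)$ the map $f$ reads $v\mapsto v+1+O(1/v)$. If $\Re v\ge0$ and $|v|$ is large, the orbit of $v$ stays in the sector $v+\{|\arg t|\le\pi/6\}$, whose distance from $0$ is at least $|v|/2$. Such points therefore belong to $K$. This has two consequences. First, $K$ contains the sector
\[
V=\{z:|z|\le r,\ \pi/(2p)\le\arg z\le3\pi/(2p)\}.
\]
Second, the first paragraph of the proof of Lemma~\ref{Sigma}(b) shows that $\Psi$ maps $\{|\Im s|\ge Y\}$ into $K$ for large $Y$. Hence $c$ is well defined, $|c(\omega_k)|\le Ce^{2\pi|k|Y}$, and the proof of Lemma~\ref{G} applies unchanged. Near $0$ the map $f$ preserves the ray $\arg z=\pi/p$ and decreases $|z|$ on it. So the proof of Lemma~\ref{asympF} applies on this ray.

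Let $W=G_\pm\circ\Phi$ for $0\le\pm\arg z\le\pi/(2p)$ and $W=F$ on $V$. Extend $W$ to $|z|\le r$ by $W(\epsilon z)=\epsilon W(z)$, where $\epsilon=e^{2\pi i/p}$. This function is bounded. Indeed, Lemma~\ref{G} covers the points with $\Re\Phi\le0$. At the other points of the first two sectors we have $\Re\Phi=O(\ln(1/|z|))$ and $|\Im\Phi|\sim1/(\alpha|z|^p)$, so~\eqref{jump1} gives the bound. The same two estimates hold on the rays $\arg z=\pm\pi/(2p)$. For small $r$ they replace~\eqref{decay} by
\[
|c(\omega_k)e^{\omega_k\Phi(z)}|\le C\exp\bigl(-|k|/(\alpha|z|^p)\bigr)\qquad(\pm k\ge1).
\]

Now apply Cauchy's formula to the $3p$ sectors, with $x$ on the ray $\arg x=\pi/p$. On all bounding radii $|z-x|\ge|z|\sin(\pi/(2p))$, so we can extract coefficients as in Proposition~\ref{heine}. Rotating a radius by $\epsilon$ multiplies its contribution by $\epsilon^{1-n}=1$, which produces the factor $p$. This proves the first formula, and the bound in~\eqref{tail} becomes $C\,\Gamma(n/p)(\alpha/N)^{n/p}$.

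The expansion of $I_n$ follows as in Lemma~\ref{laplace}, with the substitution $z^p=\omega_k/(\alpha t)$. The error term for fixed $M$ follows as in Corollary~\ref{uniform}. Finally, the trees with $m$ nodes of arity $p+1$ and distinct labels give $T_{1+pm}\ge\alpha^m(m-1)!/p$. Since $|\omega_1|>1$, the case $M=0$ shows that $c(L)\ne0$, and then $c(L)>0$ because $T_n>0$.
\end{proof}

For $d$-ary trees of size $n=1+(d-1)m$ we have $\alpha=d-1$ and $x_0=m+\frac{2-dL}{2(d-1)}$. The very first term is thus the asymptotic equivalent found in~\cite{BGGW20}.

\section{Conclusion}

For large $n$, the number of weakly increasing binary trees of size $n$ is obtained by rounding the sum of $O(n)$ terms of the series~\eqref{series}. This series is the counterpart of~\eqref{fubini}, which corresponds to the map $z/(1-z)$, for which $\Phi(z)=-1/z$ and $c\equiv1$.

Three questions remain open. First, we have not computed $\kappa$ or the size from which rounding is correct. Second, we have shown that infinitely many of the constants $c(\omega_k)$ are nonzero, but not that all of them are. Third, the error $O(1/n)$ rests on Lemma~\ref{disc}, which is specific to $z+z^2$. For other arities our error term is exponential, and it would be interesting to know whether a rounding formula holds there too.

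\end{document}
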